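\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
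\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\lact}{\mathbin{\vartriangleright}}
\newcommand{\lres}{\mathbin{\vartriangleleft}}
\newcommand{\ract}{\mathbin{\blacktriangleleft}}
\newcommand{\rres}{\mathbin{\blacktriangleright}}
\newcommand{\lip}[2]{{}_{\cA}\langle #1\mid #2\rangle}
\newcommand{\rip}[2]{\langle #1\mid #2\rangle_{\cC}}

\title[Double cosets and self-similar actions on Fell bundles]
{Double cosets and the imprimitivity theorem for self-similar actions on
Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the symmetric imprimitivity theorem
of Duwenig and Li for self-similar actions of groupoids on Fell bundles. The
two actions are assembled into one two-sided product, whose double cosets form
a linking bundle for the equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
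\tableofcontents

\section{Introduction}

Symmetric imprimitivity theorems begin with two commuting actions, both free
and proper. One may divide by either action and form the crossed product by
the other, and the theorems assert that the two outcomes are Morita
equivalent. The prototype, for groups acting on a space, is due to Green (see
\cite{Rieffel}), and Raeburn \cite{Raeburn} extended it to allow coefficients
in a C*-algebra. Such Morita equivalences are often induced by an equivalence
of groupoids \cite{MRW} or of Fell bundles \cite{MW}. Kaliszewski, Muhly,
Quigg, and Williams \cite[Theorem 3.1]{KMQW} constructed a Fell bundle
equivalence from two groups acting by automorphisms. The case of one groupoid
acting by isomorphisms is treated in \cite{HKQW}.

Duwenig and Li \cite{DL} went on to \emph{self-similar} actions. Here the base
$\cX$ of a Fell bundle $\cB$ acts back on the acting groupoids, and semidirect
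products give way to Zappa--Sz\'ep products. Their main result,
\cite[Theorem 6.1]{DL}, says that suitable self-similar actions of groupoids
$\cH$ and $\cG$ turn $\cB$ into an equivalence between
\[
 (\cB/\cG)\bowtie\cH \qquad\text{and}\qquad \cG\bowtie(\cH\backslash\cB).
\]
Their proof has three stages. They construct the orbit groupoids, pass the
actions to them, and show that $\cX$ is an equivalence of groupoids. They then
carry out the corresponding constructions for bundles, drawing on
\cite{DL22,DL23}. Finally, as in \cite{KMQW}, they verify the axioms of a Fell
bundle equivalence one at a time.

We obtain the same theorem, with the same hypotheses and formulas
(Theorem~\ref{thm:main}), by multiplying first and dividing afterwards. The
words $tbh$ with $t\in\cG$, $b\in\cB$, and $h\in\cH$ form a Fell bundle $\cE$.
The transformation groupoids $\cK_1$ and $\cK_2$ of the actions of $\cG$ and
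$\cH$ on $\cX\z$ multiply $\cE$ from both sides, and the double cosets
\[
 \begin{pmatrix}
  \cK_1\backslash\cE/\cK_1 & \cK_1\backslash\cE/\cK_2\\
  \cK_2\backslash\cE/\cK_1 & \cK_2\backslash\cE/\cK_2
 \end{pmatrix}
 \cong
 \begin{pmatrix}
  (\cB/\cG)\bowtie\cH & \cB\\
  \cB^{*} & \cG\bowtie(\cH\backslash\cB)
 \end{pmatrix}
\]
again form a Fell bundle. Both module actions and both inner products are
instances of its multiplication, so the identities between them need no
separate verification. The only computations of any length are the
associativity of $\cE$ and the rule $(ef)^*=f^*e^*$. The same construction
shows that the diagonal corners are Fell bundles and that $\cX$ is an
equivalence between their bases. We take definitions from \cite{DL}, but no
results.

The ingredients have precedents. Passing through the crossed product by both
groups at once is the approach to the classical theorems in
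\cite{Combes,CMW,Kasparov}; see \cite{aHRW} for a comparison with the direct
approach. Corners of a Fell bundle were used by Kumjian \cite{Kumjian}. Sims
and Williams \cite{SW} build a linking bundle from a given equivalence, and we
go in the opposite direction. The bundle $\cE$ is a two-sided version of the
product in \cite{DL22,DL}, and its associativity follows the pattern of
iterated distributive laws \cite{Cheng}. Our quotient construction is modelled
on the orbit bundles of \cite{KMQW,HKQW,DL}. A different general tool, which
we do not use, is Duwenig's theorem \cite{Duwenig} that one half of a Fell
bundle equivalence determines the other.

Section~\ref{sec:actions} recalls the definitions. We build $\cE$ in
Section~\ref{sec:product}, pass to double cosets in Section~\ref{sec:cosets},
and read off the theorem in Section~\ref{sec:main}. The appendices contain
some elementary facts on open maps and the axioms for Fell bundles and their
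equivalences.

\section{Self-similar actions}\label{sec:actions}

Throughout, $\cG$, $\cH$, and $\cX$ are locally compact Hausdorff groupoids,
and $q\colon\cB\to\cX$ is a Fell bundle with fibers $\cB_x$. We use one letter
for a bundle and its total space. All range and source maps are written $r$
and $s$, and those of a bundle element are the ones of its base point. The
letters $u,v$ denote units of $\cX$.

\subsection{Left and right actions}

\begin{definition}[{\cite[Definitions 2.2 and 4.1]{DL}}]
A \emph{self-similar left action} of $\cH$ on $\cX$ consists of a continuous
surjection $\rho\colon\cX\z\to\cH\z$ and continuous maps
\[
 (h,x)\mapsto h\lact x\in\cX,\qquad (h,x)\mapsto h\lres x\in\cH,
\]
defined when $s(h)=\rho(r(x))$, with the following properties. The map $\lact$
is an action of $\cH$ on the space $\cX$ with momentum map $\rho\circ r$. The
element $h\lres x$ has source $\rho(s(x))$ and range $\rho(s(h\lact x))$, and
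$h\lres u=h$. Whenever the left-hand sides are defined,
\begin{align}
 h\lact(xy)&=(h\lact x)\bigl((h\lres x)\lact y\bigr),\tag{L1}\label{L1}\\
 h\lres(xy)&=(h\lres x)\lres y,\tag{L2}\label{L2}\\
 (hh')\lres x&=\bigl(h\lres(h'\lact x)\bigr)(h'\lres x).\tag{L3}\label{L3}
\end{align}
A self-similar left action on $\cB$ consists in addition of a continuous
action $\lact$ of $\cH$ on the space $\cB$ by linear maps
$\cB_x\to\cB_{h\lact x}$. With $h\lres b:=h\lres q(b)$, it must satisfy
\eqref{L1} for products in $\cB$, and
\begin{equation}
 (h\lact b)^*=(h\lres b)\lact b^*.\tag{L4}\label{L4}
\end{equation}
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemma 2.10]{DL}}]\label{lem:units}
The elements $h\lact u$ and $\rho(r(x))\lres x$ are units, and
\[
 r(h\lact x)=h\lact r(x),\qquad
 s(h\lact x)=(h\lres x)\lact s(x),\qquad
 (h\lact x)\inv=(h\lres x)\lact x\inv.
\]
\end{lemma}

\begin{proof}
The two elements are idempotent, by \eqref{L1} and \eqref{L3} respectively.
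For the formulas, apply \eqref{L1} to the products $r(x)x$, $xs(x)$, and
$xx\inv$.
\end{proof}

A \emph{self-similar right action} of $\cG$ is the mirror image of this
notion. There is a continuous surjection $\sigma\colon\cX\z\to\cG\z$, and
there are continuous maps $x\ract t\in\cX$ and $x\rres t\in\cG$, defined when
$\sigma(s(x))=r(t)$. The map $\ract$ is a right action with momentum map
$\sigma\circ s$, and it is covered by a continuous, fiberwise linear action on
$\cB$. The element $x\rres t$ has range $\sigma(r(x))$ and source
$\sigma(r(x\ract t))$, and $u\rres t=t$. With $b\rres t:=q(b)\rres t$, we have
\begin{align}
 (xy)\ract t&=\bigl(x\ract(y\rres t)\bigr)(y\ract t)
   \quad\text{in $\cX$ and in $\cB$},\tag{R1}\label{R1}\\
 (xy)\rres t&=x\rres(y\rres t),\tag{R2}\label{R2}\\
 x\rres(tt')&=(x\rres t)\bigl((x\ract t)\rres t'\bigr),\tag{R3}\label{R3}\\
 (b\ract t)^*&=b^*\ract(b\rres t).\tag{R4}\label{R4}
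\end{align}
The mirror image of Lemma~\ref{lem:units} holds. In particular,
$s(x\ract t)=s(x)\ract t$ and $r(x\ract t)=r(x)\ract(x\rres t)$.

\subsection{In-tune actions}

The following hypotheses are in force from now on.

\begin{assumption}[{\cite[Assumption 5.9]{DL}}]\label{ass}
The Fell bundle $\cB$ is saturated, and it carries a self-similar left action
of $\cH$ and a self-similar right action of $\cG$. The actions $\lact$ and
$\ract$ on $\cX$ are free and proper, and $\cG$, $\cH$, and $\cX$ have open
source maps. The actions are \emph{in tune}: whenever $h\lact x$ and
$x\ract t$ are defined,
\begin{gather}
 \sigma(s(h\lact x))=\sigma(s(x)),\qquad
 \rho(r(x\ract t))=\rho(r(x)),\tag{C0}\label{C0}\\
 h\lact(x\ract t)=(h\lact x)\ract t,\tag{C1}\label{C1}\\
 (h\lact x)\rres t=x\rres t,\qquad
 h\lres(x\ract t)=h\lres x.\tag{C2}\label{C2}
\end{gather}
Finally, \eqref{C1} also holds for elements of $\cB$.
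\end{assumption}

These hypotheses are unchanged if all formulas are read from right to left and
the roles of $\cG$ and $\cH$ are exchanged. Every computation therefore has a
mirror image.

\section{The two-sided product Fell bundle}\label{sec:product}

By a \emph{$*$-category} we mean a category with object set $\cX\z$, viewed as
its set of arrows, with a map $a\mapsto a^*$ that exchanges range and source
and satisfies $a^{**}=a$ and $(ab)^*=b^*a^*$. One example is $\cX$, with
$x^*=x\inv$ and identities $1_u=u$. Another is
\[
 \cB^+:=\cB\sqcup\{1_u:u\in\cX\z\},
\]
obtained by adjoining formal identities and topologized as $\cB\sqcup\cX\z$.
Put $q(1_u)=u$, $h\lact1_u=1_{h\lact u}$, and $1_u\ract t=1_{u\ract t}$. By
Lemma~\ref{lem:units}, all identities of Section~\ref{sec:actions} hold both
in $\cX$ and in $\cB^+$. We let $S$ stand for either one, so that the base and
the bundle are handled together.

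\begin{definition}
The \emph{two-sided product} is the subspace
\[
 \cG\bowtie S\bowtie\cH
 :=\{(t,a,h): s(t)=\sigma(r(a)),\ \rho(s(a))=r(h)\}
\]
of $\cG\times S\times\cH$. We set $r(t,a,h):=r(a)\ract t\inv$ and
$s(t,a,h):=h\inv\lact s(a)$. If $e=(t,a,h)$ and $f=(t',b,h')$ satisfy
$s(e)=r(f)$, we let
\begin{equation}\label{eq:product}
 ef:=\bigl(t(a\rres t'),\ (a\ract t')(h\lact b),\ (h\lres b)h'\bigr).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:category}
The two-sided product is a category with continuous multiplication and with
identities $(\sigma(u),1_u,\rho(u))$.
\end{lemma}

\begin{proof}
Suppose that $h\inv\lact s(a)=r(b)\ract (t')\inv$. Applying $\sigma$ and
$\rho$, we see from \eqref{C0} that $a\ract t'$ and $h\lact b$ are defined.
They are composable, since \eqref{C1} gives $s(a)\ract t'=h\lact r(b)$. The
prescribed ranges and sources of $a\rres t'$ and $h\lres b$ now show that
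\eqref{eq:product} is an element of the two-sided product. From
$r(a\ract t')=r(a)\ract(a\rres t')$ we get $r(ef)=r(e)$, and symmetrically
$s(ef)=s(f)$. Continuity is clear from the formula, and the claim about
identities follows from Lemma~\ref{lem:units}.

Let $e_1=(t_1,a,h_1)$, $e_2=(t_2,b,h_2)$, and $e_3=(t_3,c,h_3)$ be composable.
Put
\[
 t=t_2(b\rres t_3),\qquad h=(h_1\lres b)h_2,\qquad
 m=(a\ract t_2)(h_1\lact b),
\]
so that $e_1e_2=(t_1(a\rres t_2),m,h)$. By \eqref{R1}, \eqref{R2}, and
\eqref{C2},
\[
 m\ract t_3=(a\ract t)(h_1\lact b\ract t_3),\qquad
 m\rres t_3=(a\ract t_2)\rres(b\rres t_3).
\]
Thus $(a\rres t_2)(m\rres t_3)=a\rres t$ by \eqref{R3}, and
\[
 (e_1e_2)e_3=\bigl(t_1(a\rres t),\
 (a\ract t)(h_1\lact b\ract t_3)(h\lact c),\ (h\lres c)h_3\bigr).
\]
The right-hand side is its own mirror image, so it also equals $e_1(e_2e_3)$.
\end{proof}

\begin{notation}\label{not:words}
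We identify $a\in S$ with $(\sigma(r(a)),a,\rho(s(a)))$, which makes $S$ a
subcategory. The subcategories
\[
 \cK_1:=\{(t,1_u,\rho(u)):s(t)=\sigma(u)\},\qquad
 \cK_2:=\{(\sigma(u),1_u,h):\rho(u)=r(h)\}
\]
are, for both choices of $S$, copies of the transformation groupoids of the
actions of $\cG$ and $\cH$ on $\cX\z$. Their range and source maps are open by
Lemma~\ref{lem:open}\ref{it:base}. An element of $\cK_1$ or $\cK_2$ is
determined by its label $t$ or $h$ together with its range or its source.
Inside a product we therefore write only the label. In this notation,
\eqref{eq:product} gives $(t,a,h)=tah$ and
\begin{equation}\label{eq:rules}
 ha=(h\lact a)(h\lres a),\qquad at=(a\rres t)(a\ract t),\qquad ht=th,
\end{equation}
where the two sides of each equation are taken with the same range.
\end{notation}

\begin{lemma}\label{lem:star}
The continuous map $(tah)^*:=h\inv a^*t\inv$ makes the two-sided product a
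$*$-category.
\end{lemma}

\begin{proof}
By \eqref{L2}, we have $(h\lres b)\lres b^*=h\lres(bb^*)=h$. Hence
\eqref{eq:rules} and \eqref{L4} give $(h\lres b)b^*=(h\lact b)^*h$. This
identity and its mirror image can be written as
\[
 (h\lres b)\inv(h\lact b)^*=b^*h\inv,\qquad
 (a\ract t)^*(a\rres t)\inv=t\inv a^*.
\]
For $e=tah$ and for $h_0\in\cK_2$, $b\in S$, and $t_0\in\cK_1$ with range
$s(e)$, it follows that
\begin{align*}
 (eh_0)^*&=(hh_0)\inv a^*t\inv=h_0\inv e^*,\\
 (eb)^*&=(h\lres b)\inv(h\lact b)^*a^*t\inv=b^*e^*,\\
 (et_0)^*&=h\inv(a\ract t_0)^*(a\rres t_0)\inv t\inv
          =h\inv t_0\inv a^*t\inv=t_0\inv e^*.
\end{align*}
Every $f$ has the form $t_0bh_0$, so these equations yield $(ef)^*=f^*e^*$.
Consequently $e^{**}=(h\inv a^*t\inv)^*=tah=e$.
\end{proof}

We now let
\[
 \cD:=\cG\bowtie\cX\bowtie\cH,\qquad
 \cE:=\{tbh\in\cG\bowtie\cB^+\bowtie\cH: b\in\cB\}.
\]
The projection $q(t,b,h):=(t,q(b),h)$ preserves products and adjoints. It
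exhibits $\cE$ as the pullback of $\cB$ along $(t,x,h)\mapsto x$. So $\cE$ is
a Banach bundle over $\cD$, with $\|tbh\|=\|b\|$.

\begin{proposition}\label{prop:E}
The space $\cD$ is a locally compact Hausdorff groupoid with unit space
$\cX\z$ and open range map, and $\cE$ is a saturated Fell bundle over it. Left
and right multiplication by elements of $\cK_1\cup\cK_2$ are linear isometries
between the fibers of $\cE$.
\end{proposition}

\begin{proof}
In $\cD$, the adjoint of $txh$ is its inverse, and $\cD$ is closed in
$\cG\times\cX\times\cH$. The range map factors as
\[
 (t,x,h)\mapsto(t,x)\mapsto(t,r(x))\mapsto r(x)\ract t\inv.
\]
The first two maps are open by Lemma~\ref{lem:open}\ref{it:base}, and the
third is the range map of $\cK_1$.

By \eqref{eq:product}, the multiplication of $\cE$ is bilinear, and
multiplication by $k\in\cK_1\cup\cK_2$ is linear. Hence the involution is
conjugate linear. On $\cE_u=\cB_u$, conjugation by $h$ is the map
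$c\mapsto h\lact c$, which is a $*$-isomorphism onto $\cB_{h\lact u}$. The
same applies to $t$. So for $e=tbh$, the elements
\[
 e^*e=h\inv(b^*b)h\qquad\text{and}\qquad ee^*=t(bb^*)t\inv
\]
are positive of norm $\|b\|^2=\|e\|^2$. This proves the C*-identity and
$\|e^*\|=\|e\|$. Since $(ke)^*(ke)=e^*e$, left multiplication by $k$ is
isometric, and by taking adjoints, so is right multiplication.

In particular, $\|h\lact b\|=\|b\|$ and $\|a\ract t'\|=\|a\|$ by
\eqref{eq:rules}, so \eqref{eq:product} gives $\|ef\|\le\|e\|\|f\|$. Finally,
as $a$ and $b$ run through $\cB_x$ and $\cB_y$, the middle entry of
\eqref{eq:product} runs through $\cB_{x\ract t'}\cB_{h\lact y}$. Thus $\cE$ is
saturated.
\end{proof}

\begin{example}
Suppose that $\cX$ is a space with commuting actions of two groups $G$ and
$H$. Then $\cD$ is the transformation groupoid of $G\times H$, and $\cK_1$ and
$\cK_2$ are those of the two factors.
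\end{example}

\section{The double coset Fell bundle}\label{sec:cosets}

Let $p_1\colon\cX\z\to U_1:=\cX\z/\cG$ and
$p_2\colon\cX\z\to U_2:=\cH\backslash\cX\z$ be the orbit maps. They are open
by Lemma~\ref{lem:open}\ref{it:orbit}. Freeness and properness enter the proof
only through the next lemma.

\begin{lemma}\label{lem:kappa}
For $i=1,2$, the set $R_i:=\{(u,v):p_i(u)=p_i(v)\}$ is closed in
$\cX\z\times\cX\z$. For $(u,v)\in R_i$, there is a unique
$\kappa_i(u,v)\in\cK_i$ with range $u$ and source $v$, and the map
$\kappa_i\colon R_i\to\cK_i$ is continuous.
\end{lemma}

\begin{proof}
The actions on the closed invariant set $\cX\z$ are free and proper. This says
that $(r,s)\colon\cK_i\to\cX\z\times\cX\z$ is injective and proper. It is
therefore a closed embedding, and its image is $R_i$.
\end{proof}

For $i,j\in\{1,2\}$ and $e$ in $\cE$ or $\cD$, let $[e]_{ij}:=\cK_ie\cK_j$ be
the set of all products $kel$ with $k\in\cK_i$ and $l\in\cK_j$. These double
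cosets are the orbits of an action of $\cK_i\times\cK_j$. By
Lemma~\ref{lem:open}\ref{it:orbit}, the quotient maps onto
\[
 \cL_{ij}:=\cK_i\backslash\cE/\cK_j\qquad\text{and}\qquad
 \Lambda_{ij}:=\cK_i\backslash\cD/\cK_j
\]
are therefore open.

\begin{definition}
Let $\cL:=\bigsqcup_{i,j}\cL_{ij}$ and
$\Lambda:=\bigsqcup_{i,j}\Lambda_{ij}$, with projection
$[e]_{ij}\mapsto[q(e)]_{ij}$. In both spaces, $[e]_{ij}$ is given the range
$p_i(r(e))$ and the source $p_j(s(e))$ in $U_1\sqcup U_2$. The product of a
composable pair and the involution are
\begin{equation}\label{eq:cosetproduct}
 [e]_{ij}[f]_{jm}:=\bigl[e\,\kappa_j(s(e),r(f))\,f\bigr]_{im},\qquad
 [e]_{ij}^*:=[e^*]_{ji}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:L}
The space $\Lambda$ is a locally compact Hausdorff groupoid with unit space
$U_1\sqcup U_2$ and open range map, and $\cL$ is a saturated Fell bundle over
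it. For $d\in\cD$, the map $e\mapsto[e]_{ij}$ is a linear isometry of $\cE_d$
onto the fiber over $[d]_{ij}$.
\end{proposition}

\begin{proof}
\emph{Algebra.} The involution is clearly well defined. If $e$ and $f$ are
replaced by other representatives $kel$ and $l'fk'$, the word in
\eqref{eq:cosetproduct} becomes $ke(l\kappa l')fk'$ for some $\kappa\in\cK_j$.
By uniqueness, $l\kappa l'=\kappa_j(s(e),r(f))$. So the product is well
defined, and $[e]_{ij}[f]_{jm}=[ef]_{im}$ whenever $s(e)=r(f)$.

If $p_i(u)=p_i(r(e))$ and $p_j(v)=p_j(s(e))$, then $[e]_{ij}$ has exactly one
representative with range $u$ and source $v$, namely
\begin{equation}\label{eq:rep}
 {}_ue_v:=\kappa_i(u,r(e))\,e\,\kappa_j(s(e),v).
\end{equation}
This has two consequences. First, $e\mapsto[e]_{ij}$ is a bijection from
$\cE_d$ onto the fiber over $[d]_{ij}$. By Proposition~\ref{prop:E}, the
Banach space structure that it transports does not depend on the
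representative $d$. Second, every composable string in $\cL$ or $\Lambda$
lifts to a composable string in $\cE$ or $\cD$, where its products and
adjoints can be computed. Hence $\Lambda$ is a groupoid whose unit at $p_i(u)$
is $[u]_{ii}$, and $\cL$ inherits from $\cE$ all the algebraic, norm, and
positivity axioms, as well as saturation.

\emph{Topology.} By Lemma~\ref{lem:kappa}, the element \eqref{eq:rep} is
defined on a closed set of triples $(u,e,v)$ and depends continuously on them.
Two elements $d,d'\in\cD$ have the same class in $\Lambda_{ij}$ if and only if
${}_{r(d)}d'_{s(d)}$ is defined and equals $d$. This is a closed condition, so
$\Lambda$ is locally compact Hausdorff by
Lemma~\ref{lem:open}\ref{it:hausdorff}.

By Lemma~\ref{lem:open}\ref{it:descent}, continuity can be tested on
representatives. There, the product and the involution are given by the
continuous formulas \eqref{eq:cosetproduct}, and the sum by
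\[
 [e]_{ij}+[f]_{ij}=\bigl[e+{}_{r(e)}f_{s(e)}\bigr]_{ij}.
\]
In the same way, scalar multiplication, the projection, $r$, $s$, and
$p_i(u)\mapsto[u]_{ii}$ are continuous. The last map identifies
$U_1\sqcup U_2$ with $\Lambda\z$. The projection $\cL_{ij}\to\Lambda_{ij}$ and
the range map $\Lambda_{ij}\to U_i$ are open, because they are induced by the
open maps $\cE\to\cD\to\Lambda_{ij}$ and $p_i\circ r\colon\cD\to U_i$.

Finally, for open $V\subseteq\cD$, the quotient map sends the tube
$\{e:q(e)\in V,\ \|e\|<\varepsilon\}$ onto the tube of radius $\varepsilon$
over the image of $V$. Since the quotient maps are continuous and open, tubes
in $\cL$ are open and form neighborhood bases at the zero elements. So $\cL$
is a Banach bundle in the sense of Definition~\ref{df:bundle}.
\end{proof}

\section{The symmetric imprimitivity theorem}\label{sec:main}

We first write out the two bundles of \cite[Section 6]{DL}. Let $a\ract\cG$
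and $\cH\lact a$ denote the orbits of $a\in\cB$. The total spaces are the
subspaces
\begin{align*}
 \cA=(\cB/\cG)\bowtie\cH
 &:=\{(a\ract\cG,h):\rho(s(a))=r(h)\}\subseteq(\cB/\cG)\times\cH,\\
 \cC=\cG\bowtie(\cH\backslash\cB)
 &:=\{(t,\cH\lact a):s(t)=\sigma(r(a))\}\subseteq\cG\times(\cH\backslash\cB).
\end{align*}
The element $(a\ract\cG,h)$ has range $r(a)\ract\cG$ and source
$(h\inv\lact s(a))\ract\cG$, and
\begin{equation}\label{eq:A}
\begin{aligned}
 (a\ract\cG,h)(b\ract\cG,h')
   &=\bigl([a(h\lact b)]\ract\cG,\ (h\lres b)h'\bigr),\\
 (a\ract\cG,h)^*&=\bigl([h\inv\lact a^*]\ract\cG,\ h\inv\lres a^*\bigr).
\end{aligned}
\end{equation}
In the product, $a$ is chosen in its orbit so that $s(a)=r(h\lact b)$. The
base $(\cX/\cG)\bowtie\cH$ is defined by the same formulas with $\cX$ in place
of $\cB$. The fiber over $(x\ract\cG,h)$ gets its Banach space structure from
$\cB_x$ via $a\mapsto(a\ract\cG,h)$. The structure of $\cC$ and of its base
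$\cG\bowtie(\cH\backslash\cX)$ is the mirror image. That all of this is well
defined will be part of the proof.

\begin{theorem}[{\cite[Theorems 3.10 and 6.1]{DL}}]\label{thm:main}
Under Assumption~\ref{ass}, $\cA$ and $\cC$ are saturated Fell bundles over
the locally compact Hausdorff groupoids $(\cX/\cG)\bowtie\cH$ and
$\cG\bowtie(\cH\backslash\cX)$. The space $\cX$ is an equivalence between
these groupoids, with momentum maps $\mathfrak r(x)=r(x)\ract\cG$ and
$\mathfrak s(x)=\cH\lact s(x)$. The bundle $\cB$ is an equivalence between
$\cA$ and $\cC$ with the following operations.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:left}
 If $s(a\ract\cG,h)=\mathfrak r(b)$ and $a$ is chosen so that
 $s(a)=r(h\lact b)$, then
 \[(a\ract\cG,h)\cdot b=a(h\lact b).\]
\item\label{it:right}
 If $\mathfrak s(b)=r(t,\cH\lact c)$ and $c$ is chosen so that
 $s(b\ract t)=r(c)$, then
 \[b\cdot(t,\cH\lact c)=(b\ract t)c.\]
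\item\label{it:lip}
 If $\mathfrak s(a)=\mathfrak s(b)$ and $h\in\cH$ is the unique element with
 $s(a)=h\lact s(b)$, then
 \[\lip{a}{b}=\bigl([a(h\lact b^*)]\ract\cG,\ h\lres b^*\bigr).\]
\item\label{it:rip}
 If $\mathfrak r(a)=\mathfrak r(b)$ and $t\in\cG$ is the unique element with
 $r(a)\ract t=r(b)$, then
 \[\rip{a}{b}=\bigl(a^*\rres t,\ \cH\lact[(a^*\ract t)b]\bigr).\]
\end{enumerate}
The groupoid actions are given by \ref{it:left} and \ref{it:right} with $\cX$
in place of $\cB$.
\end{theorem}

It remains only to recognize the corners of $\cL$.

\begin{lemma}\label{lem:corners}
The maps
\[
 [tbh]_{11}\mapsto(b\ract\cG,h),\qquad
 [tbh]_{12}\mapsto b,\qquad
 [tbh]_{22}\mapsto(t,\cH\lact b)
\]
are homeomorphisms of $\cL_{11}$, $\cL_{12}$, and $\cL_{22}$ onto $\cA$,
$\cB$, and $\cC$. The same formulas give homeomorphisms of the base spaces.
\end{lemma}

\begin{proof}
Regard the three formulas as maps on $\cE$. They are continuous and
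surjective. They are open by Lemma~\ref{lem:open}\ref{it:base} and
\ref{it:orbit}, since deleting $t$, deleting $h$, and replacing $b$ by an
orbit are base changes of the source map of $\cG$, the range map of $\cH$, and
an orbit map. So it suffices to show that their level sets are the double
cosets.

Multiplying $tbh$ by $\cK_1$ on the left changes $t$ to an arbitrary
admissible label and changes nothing else. Multiplying by $\cK_2$ on the right
does the same for $h$. Thus $[tbh]_{12}$ consists of all triples with middle
entry $b$. By \eqref{eq:rules},
\[
 (tbh)t_0=t(b\rres t_0)\,(b\ract t_0)\,h
\]
whenever $b\ract t_0$ is defined. Thus $[tbh]_{11}$ consists of all triples
with middle entry in $b\ract\cG$ and last entry $h$. The case of $\cL_{22}$ is
the mirror image, and the argument for $\cD$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:corners}, we may write
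\[
 (a\ract\cG,h)=[ah]_{11},\qquad b=[b]_{12},\qquad (t,\cH\lact c)=[tc]_{22},
\]
and likewise in the base. These identifications respect the Banach space
structures by Proposition~\ref{prop:L}. They also respect ranges and sources,
those of $[x]_{12}$ being $\mathfrak r(x)$ and $\mathfrak s(x)$.

If $[ah]_{11}$ has source $r(b)\ract\cG$, then by \eqref{C1} we can move $a$
in its $\cG$-orbit until $s(ah)=r(b)$, that is, until $s(a)=r(h\lact b)$. For
any such $a$, the rules \eqref{eq:rules} give
\begin{align*}
 [ah]_{11}[bh']_{11}&=\bigl[a(h\lact b)\,(h\lres b)h'\bigr]_{11},\\
 [ah]_{11}[b]_{12}&=\bigl[a(h\lact b)\,(h\lres b)\bigr]_{12}
   =\bigl[a(h\lact b)\bigr]_{12}.
\end{align*}
They also give $[ah]_{11}^*=[(h\inv\lact a^*)(h\inv\lres a^*)]_{11}$ for every
representative $a$. If $s(a)=h\lact s(b)$, then $\kappa_2(s(a),s(b))$ has
label $h$, and so
\[
 [a]_{12}[b]_{12}^*=[ahb^*]_{11}
 =\bigl[a(h\lact b^*)\,(h\lres b^*)\bigr]_{11}.
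\]
Hence \eqref{eq:A}, \ref{it:left}, and \ref{it:lip} are operations of $\cL$.
By symmetry, so are the operations of $\cC$, \ref{it:right}, and
\ref{it:rip}, with $\rip{a}{b}=[a]_{12}^*[b]_{12}$. The same computations hold
in $\Lambda$. In particular, $\cA$ and $\cC$ are the restrictions of $\cL$ to
the clopen subgroupoids $\Lambda_{11}$ and $\Lambda_{22}$, so they are
saturated Fell bundles.

The groupoids $\Lambda_{11}$ and $\Lambda_{22}$ act on $\cX=\Lambda_{12}$ by
multiplication in $\Lambda$, so their actions commute. The map
$(\lambda,\xi)\mapsto(\lambda\xi,\xi)$ is a homeomorphism from the composable
pairs in $\Lambda_{11}\times\Lambda_{12}$ onto the closed set
\[
 \{(\eta,\xi)\in\Lambda_{12}\times\Lambda_{12}:
   \mathfrak s(\eta)=\mathfrak s(\xi)\},
\]
with inverse $(\eta,\xi)\mapsto(\eta\xi\inv,\xi)$. Therefore the left action
is free and proper, and its orbits are the level sets of $\mathfrak s$. The
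surjection $\mathfrak s$ is continuous and open, being the restriction of the
source map of $\Lambda$ to an open set. So it induces a homeomorphism
$\Lambda_{11}\backslash\cX\to U_2$. Together with the mirror image, this shows
that $\cX$ is an equivalence.

Conditions \ref{FE1} and \ref{FE2} of Definition~\ref{df:equivalence} are now
special cases of the Fell bundle axioms for $\cL$. For instance,
$\lip{a}{b}\cdot c=a\cdot\rip{b}{c}$ is the associative law for $[a]_{12}$,
$[b]_{12}^*$, and $[c]_{12}$. As for \ref{FE3}, the inner products on each
fiber are positive and induce its norm by the same axioms, and they are full
because $\cL$ is saturated.
\end{proof}

Letting $\cG$ be the trivial group gives the one-sided version.

\begin{corollary}[cf.\ {\cite[Section 6]{DL}}]
Let $\cH$ have a self-similar left action on a saturated Fell bundle $\cB$
over $\cX$. If the action on $\cX$ is free and proper, and if $\cH$ and $\cX$
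have open source maps, then $\cB$ is an equivalence between $\cB\bowtie\cH$
and $\cH\backslash\cB$.
\end{corollary}

\begin{remark}
The proof uses neither countability assumptions nor Haar systems. If the
bundles in Theorem~\ref{thm:main} are separable and the two base groupoids are
second countable with Haar systems, then the equivalence theorem
\cite[Theorem 6.4]{MW} shows that $C^*(\cA)$ and $C^*(\cC)$ are Morita
equivalent.
\end{remark}

\appendix

\section{Open maps}

The following facts are standard. They involve no separation assumptions,
which matters because the total space of a Fell bundle need not be Hausdorff.

\begin{lemma}\label{lem:open}
Let $\pi\colon Y\to Z$ and $\pi'\colon Y'\to Z'$ be continuous open
surjections.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:base}
 For continuous $g\colon W\to Z$, the \emph{base change}
 $\{(w,y):g(w)=\pi(y)\}\to W$ of $\pi$ is a continuous open surjection.
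\item\label{it:orbit}
 If a topological groupoid with open source map acts continuously on a space,
 then the orbit map is open.
\item\label{it:descent}
 A map on a subspace $W$ of $Z$, or of $Z\times Z'$, is continuous if its
 composite with $\pi$, or with $\pi\times\pi'$, is continuous on the preimage
 of $W$.
\item\label{it:hausdorff}
 If $Y$ is locally compact and $R=\{(y_1,y_2):\pi(y_1)=\pi(y_2)\}$ is closed,
 then $Z$ is locally compact Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The basic open set determined by $V\times O$ has image
$V\cap g\inv(\pi(O))$.
(b) The saturation of an open set $V$ is the image of the open set
$\{(\gamma,y):\gamma\cdot y\in V\}$ under $(\gamma,y)\mapsto y$, and this map
is a base change of the source map.
(c) The map $\pi\times\pi'$ is a continuous open surjection. The restriction
of such a map to a full preimage is again one, hence a quotient map.
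(d) The complement of the diagonal of $Z$ is the image of the complement of
$R$, so it is open. Moreover, $\pi$ sends compact neighborhoods to compact
neighborhoods.
\end{proof}

\section{Fell bundles and their equivalences}

\begin{definition}[see \cite{MW}]\label{df:bundle}
An (upper semicontinuous) \emph{Banach bundle} is a continuous open surjection
$q\colon\cM\to Z$ whose fibers are Banach spaces, such that addition and
scalar multiplication are continuous, and such that the \emph{tubes}
\[
 \{m:q(m)\in V,\ \|m\|<\varepsilon\}\qquad
 (V\subseteq Z\text{ open},\ \varepsilon>0)
\]
are open and, for $V\ni z$, form a neighborhood base at $0_z$. The condition
on tubes restates the usual two axioms: the norm is upper semicontinuous, and
$m_\alpha\to0_z$ whenever $q(m_\alpha)\to z$ and $\|m_\alpha\|\to0$.

A \emph{Fell bundle} is a Banach bundle $\cB$ over a locally compact Hausdorff
groupoid with a continuous, associative, bilinear multiplication
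$\cB_x\times\cB_y\to\cB_{xy}$ and a continuous, conjugate linear involution
$\cB_x\to\cB_{x\inv}$, such that
\[
 (ab)^*=b^*a^*,\qquad \|ab\|\le\|a\|\|b\|,\qquad
 \|b^*b\|=\|b\|^2=\|b^*\|^2,
\]
and such that $b^*b\ge0$ in the C*-algebra $\cB_{s(b)}$. It is
\emph{saturated} if $\cB_x\cB_y$ always spans a dense subspace of $\cB_{xy}$.
\end{definition}

\begin{definition}[{\cite[Definition 2.1]{MRW}, \cite[Definition 6.1]{MW}}]
\label{df:equivalence}
An \emph{equivalence} between groupoids $\Gamma_1$ and $\Gamma_2$ is a locally
compact Hausdorff space $Z$ with commuting free and proper actions of
$\Gamma_1$ on the left and $\Gamma_2$ on the right, whose momentum maps
$\mathfrak r$ and $\mathfrak s$ are open and induce homeomorphisms
$Z/\Gamma_2\to\Gamma_1\z$ and $\Gamma_1\backslash Z\to\Gamma_2\z$.

Let $\cA$ and $\cC$ be saturated Fell bundles over $\Gamma_1$ and $\Gamma_2$.
A Banach bundle $\cM$ over $Z$ is an \emph{equivalence} between them if the
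following hold.
\begin{enumerate}[label=\textup{(FE\arabic*)},leftmargin=1.5cm]
\item\label{FE1}
 There are commuting, continuous, bilinear actions of $\cA$ on the left and of
 $\cC$ on the right of $\cM$. They cover the actions on $Z$ and satisfy
 $\|\alpha\cdot m\|\le\|\alpha\|\|m\|$ and
 $\|m\cdot\gamma\|\le\|m\|\|\gamma\|$.
\item\label{FE2}
 There are continuous sesquilinear maps $\lip{m}{n}\in\cA$, defined when
 $\mathfrak s(m)=\mathfrak s(n)$, and $\rip{m}{n}\in\cC$, defined when
 $\mathfrak r(m)=\mathfrak r(n)$, such that
 \begin{align*}
  q(\lip{m}{n})\cdot q(n)&=q(m), & q(m)\cdot q(\rip{m}{n})&=q(n),\\
  (\lip{m}{n})^*&=\lip{n}{m}, & (\rip{m}{n})^*&=\rip{n}{m},\\
  \lip{\alpha\cdot m}{n}&=\alpha\,\lip{m}{n}, &
  \rip{m}{n\cdot\gamma}&=\rip{m}{n}\,\gamma,
 \end{align*}
 and $\lip{m}{n}\cdot n'=m\cdot\rip{n}{n'}$.
\item\label{FE3}
 With these operations, each $\cM_z$ is an imprimitivity bimodule between
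 $\cA_{\mathfrak r(z)}$ and $\cC_{\mathfrak s(z)}$.
\end{enumerate}
\end{definition}

\end{document}
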